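# A short proof of the classification of simple cuspidal modules over nongraded Witt algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Zheng and Zhao showed that nontrivial simple cuspidal modules over the nongraded Witt algebra $\mathfrak g_n$ are quotients of tensor modules. Their proof uses a structure theorem for a smash product and a theorem of Billig and Futorny, which rests on Mathieu's classification of Virasoro modules. We give a short, self-contained proof that uses none of these. The $\mathfrak{sl}_2$ Casimir element gives a linear differential equation, and Liouville's theorem then produces the quadratic relations from which the classification follows.

## 1. Introduction

Write $\mathbf x=(x_1,\dots,x_n)$ and $\partial_i=\partial/\partial x_i$. Let $\Gamma\ne0$ be a finitely generated subgroup of $\mathbb C^n$, with $\mathbb Z$-basis $\gamma_1,\dots,\gamma_\ell$. Put $t_i=e^{\gamma_i\cdot\mathbf x}$ and

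$$
A=\bigoplus_{\gamma\in\Gamma}e^{\gamma\cdot\mathbf x}\,\mathbb C[\mathbf x]=\mathbb C[t_1^{\pm1},\dots,t_\ell^{\pm1},\mathbf x],\qquad \mathfrak g=\bigoplus_{i=1}^nA\partial_i .
$$

For $\Gamma=\mathbb Z^n$ these are the algebras $A_n$ and $\mathfrak g_n$ of [LZZ], and $\partial_i$ is their $d_i$.

For a $\mathfrak g$-module $M$ and $\mu\in\mathbb C^n$, let $M_\mu\subseteq M(\mu)$ be the joint eigenspace and the joint generalized eigenspace of $\partial_1,\dots,\partial_n$. We call $M$ a *generalized weight module* if $M=\bigoplus_\mu M(\mu)$. It is *cuspidal* if moreover $\sup_\mu\dim M_\mu<\infty$.

An *$(A,\mathfrak g)$-module* is a module over both $A$ and $\mathfrak g$ such that $X(fw)=X(f)w+f(Xw)$. For $\lambda\in\mathbb C^n$ and a $\mathfrak{gl}_n$-module $V$, the *tensor module* $T(\lambda,V)=e^{\lambda\cdot\mathbf x}A\otimes V$ is the $(A,\mathfrak g)$-module with

$$
(f\partial_j)(g\otimes v)=f\,\partial_jg\otimes v+\sum_i(\partial_if)\,g\otimes E_{ij}v. \tag{1}
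$$

It is denoted $T(A_n(\lambda),V)$ in [LZZ].

**Theorem A.** *Every nontrivial simple cuspidal $\mathfrak g$-module is a quotient of $T(\lambda,V)$ for some $\lambda\in\mathbb C^n$ and some finite-dimensional simple $\mathfrak{gl}_n$-module $V$.*

For $\Gamma=\mathbb Z^n$ this is the main theorem of [LZZ] (Theorem 2.9 there). The word "nontrivial" is missing from their statement, but it is necessary. Indeed, $\partial_1$ is surjective on $T(\lambda,V)$, so no tensor module has the trivial module as a quotient. The trivial module occurs instead as the submodule of constants in $T(0,\mathbb C)=A$.

### Previous work

These Lie algebras belong to a family constructed by Xu [X], and their tensor modules were studied by Zhao [Z]. The only earlier proof of the classification that I know is that of [LZZ, §4]. It has three parts:

1. an isomorphism between $A_n\#U(\mathfrak g_n)$ and the tensor product of a Weyl-type algebra with $U(L)$, where $L$ is the Lie algebra of vector fields vanishing at a point;
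2. a determination of all finite-dimensional simple $L$-modules, by a series of commutator inductions;
3. a reduction to Billig and Futorny's theorem that the $A$-cover of a cuspidal module over the vector fields on a torus is cuspidal [BF].

The theorem in the third part depends on the fact that certain quadratic elements, called *differentiators*, annihilate cuspidal modules. In [BF] this is deduced from Mathieu's classification [M] and a quartic identity in the enveloping algebra. Analogues for polynomial vector fields appear in [XL] and [ZL].

### What is new

We prove the quadratic relations directly. The space $\mathfrak g\otimes\mathfrak g$ is an $A\otimes A$-module. Let $J\subset A\otimes A$ be the ideal generated by the elements $1\otimes f-f\otimes1$.

**Theorem B.** *Let $M$ be a cuspidal $\mathfrak g$-module with weights in one coset of $\Gamma$. For all large $N$, the map $\mathfrak g\otimes\mathfrak g\to\operatorname{End}M$, $X\otimes Y\mapsto XY$, vanishes on $J^N(\mathfrak g\otimes\mathfrak g)$.*

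The new idea is the use of Liouville's theorem in Lemma 2 and Proposition 3. It removes the dependence on the theorems of [BF] and [M].

Theorem B also shows that only a finite-dimensional quotient of $L$ acts on the fibre of the $A$-cover. This reduces part 2 to Lie's theorem, and Taylor's formula replaces part 1. The proof works for every $\Gamma$ as above, discrete or not. It quotes only textbook facts: continuation of solutions of linear differential equations, Gronwall's inequality, and the theorems of Liouville, Baire and Lie.

Several ideas are borrowed. The $A$-cover, the differentiators and the reduction to a finite box of weights come from [BF]. The polynomial differentiators $\omega_m$ occur in [XL], and Lemma 1 is a variant of [ZL, Lemma 4.1]. For the use of the diagonal ideal $J$ in this subject, see [BI].

## 2. Two elementary lemmas

**Lemma 1.** *Let $M$ be a $\mathfrak g$-module, and let $\rho:\mathbb C[\mathbf x]\to\operatorname{End}M(\mu)$ be a linear map with $[\partial_i,\rho(f)]=\rho(\partial_if)$. Suppose that $\rho(1)$ acts on $M_\mu$ as a nonzero scalar. Then*

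$$
\varphi:\mathbb C[\mathbf x]\otimes M_\mu\to M(\mu),\qquad f\otimes v\mapsto\rho(f)v,
$$

*is bijective.*

*Proof.* The map $\varphi$ intertwines $\partial_i\otimes1$ with $D_i=\partial_i-\mu_i$. Its kernel is stable under differentiation and contains no nonzero constant, so it is zero.

Let $w\in M(\mu)$. We induct on the least $k$ such that all products of $k$ of the $D_i$ kill $w$. By induction, $D_iw=\varphi(g_i)$ for some $g_i$. Injectivity gives $\partial_jg_i=\partial_ig_j$, so $g_i=\partial_ig$ for some $g$. Then $w-\varphi(g)\in M_\mu=\varphi(1\otimes M_\mu)$. ∎

**Lemma 2.** *For every $r$ there is an integer $d(r)$ with the following property. Let $C$ be a complex $r\times r$ matrix, and let $k(z)$ be a formal power series in $z-1$ with $r\times r$ matrix coefficients. Put $F(z)=z\,k(1/z)\,k(z)$. Suppose that*

$$
z(z-1)k''-2k'=z^{-1}Ck-kC, \tag{2}
$$

$$
F(z)-F(2-z)=2(z-1). \tag{3}
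$$

*Then $F$ is a polynomial of degree less than $d(r)$.*

*Proof.* Put $l=zk'$. Equation (2) becomes

$$
k'=\frac lz,\qquad l'=\frac lz+\frac{2l+Ck}{z(z-1)}-\frac{kC}{z-1}.
$$

So $Y=(k,l)$ satisfies $Y'=\bigl(\frac{B_0}z+\frac{B_1}{z-1}\bigr)Y$ for constant linear operators $B_0,B_1$. Writing $Y=\sum Y_j(z-1)^j$, we get

$$
(j-B_1)Y_j=(B_0+B_1+1-j)Y_{j-1}.
$$

Thus $\|Y_j\|\le2\|Y_{j-1}\|$ for large $j$, and $Y$ converges near $1$. It extends holomorphically to $\mathbb C\setminus(-\infty,0]$, because this domain is star-shaped about $1$ and contains no other singular point.

For $|z|\le\frac12$ and for $|z|\ge2$ we have $\|Y'\|\le c\|Y\|/|z|$ with a constant $c$. Apply Gronwall's inequality along radial rays in the half-plane $\operatorname{Re}z>0$. It gives $Y=O(|z|^{-c})$ at $0$ and $Y=O(|z|^c)$ at infinity, uniformly in this half-plane.

Hence $F$ is holomorphic on $\operatorname{Re}z>0$ and has polynomial growth on $\operatorname{Re}z\ge1$. Identity (3) holds throughout the strip $0<\operatorname{Re}z<2$, so it extends $F$ to an entire function of polynomial growth. By Liouville's theorem, $F$ is a polynomial.

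It remains to bound the degree. Write $k=\sum k_j(z-1)^j$. Equation (2) expresses $j(j-3)k_j$ as a polynomial in $C,k_0,\dots,k_{j-1}$. Therefore all coefficients of $k$ and $F$ are polynomial functions of $(C,k_0,k_1,k_2,k_3)$, and the tuples for which (2) and (3) hold form a complex algebraic set $\mathcal Z$.

We have shown that $\mathcal Z$ is the increasing union of the Zariski-closed subsets $\{\deg F<d\}$. By Baire's theorem, each of the finitely many irreducible components of $\mathcal Z$ lies in one of these subsets. Hence so does $\mathcal Z$. ∎

## 3. The quadratic relations

Let $M$ be as in Theorem B. That theorem is unaffected by a linear change of the coordinates $\mathbf x$. Since $M$ has countably many weights, we may assume in this section that every nonzero weight has all its coordinates nonzero.

Write $x=x_1$, $\partial=\partial_1$, $h_i=x_i\partial_i$, $h=h_1$ and $p=x^2\partial$. For a formal variable $a$, put $X_a=e^{ax}\partial=\sum_j\frac{a^j}{j!}x^j\partial$. In $U(\mathfrak g)[[a]]$ we have

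$$
X_{-a}X_a=\sum_{m\ge0}\frac{a^m}{m!}\,\omega_m,\qquad \omega_m=\sum_{i=0}^m(-1)^i\binom mi(x^i\partial)(x^{m-i}\partial).
$$

With primes denoting $d/da$, direct computation gives

$$
\begin{aligned}
[\partial,X_a]&=aX_a, & [h,X_a]&=aX_a'-X_a,\\
[p,X_a]&=aX_a''-2X_a', & [X_{-a},X_a]&=2a\,\partial .
\end{aligned} \tag{4}
$$

Consequently $\omega_m$ commutes with all the $\partial_i$. It also commutes with $h_2,\dots,h_n$, and $[h,\omega_m]=(m-2)\omega_m$.

**Proposition 3.** *For all large $m$, we have $\omega_mM=0$.*

*Proof.* **Weight zero.** Let $S$ be the finite set of eigenvalues of $h$ on $M_0$. We have $\partial_ih=(h+\delta_{i1})\partial_i$. By induction as in Lemma 1, each vector of $M(0)$ is therefore killed by a polynomial in $h$ with roots in $S+\mathbb Z_{\ge0}$.

For vectors of $\omega_mM(0)$, the roots can be taken in $S+m-2+\mathbb Z_{\ge0}$. For large $m$ this set misses $S$, so $\omega_mM(0)\cap M_0=0$. Since $\omega_mM(0)$ is stable under the commuting locally nilpotent operators $\partial_i$, it is zero.

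**Nonzero weights.** Fix a weight $\mu\ne0$ and put $r=\dim M_\mu$. We show that $\omega_mM(\mu)=0$ for $m\ge d(r)$. This suffices, because $r$ is bounded.

The operators $y_i=h_i\partial_i^{-1}$ on $M(\mu)$ commute, and $[\partial_j,y_i]=\delta_{ij}$. Lemma 1 with $\rho(f)=f(y_1,\dots,y_n)$ gives

$$
M(\mu)=\mathbb C[y_1,\dots,y_n]M_\mu=M_\mu\oplus\sum_ih_iM(\mu). \tag{5}
$$

The kernel of $\omega_m$ on $M(\mu)$ is stable under the $y_i$, so we need only prove $\omega_mM_\mu=0$. Rescaling $x$ multiplies $\omega_m$ by a nonzero constant, so we may assume $\mu_1=1$.

Let $\pi:M(\mu)\to M_\mu$ be the projection given by (5). Then $\pi h=0$. The Casimir element

$$
C=p\,\partial-h^2+h\in U(\mathfrak g)
$$

commutes with all $\partial_i$ and $h_i$, hence with $\pi$. Put $z=1+a$ and

$$
k(z)=\pi X_a|_{M_\mu}\in(\operatorname{End}M_\mu)[[a]].
$$

We check the hypotheses of Lemma 2 for $k$ and $C|_{M_\mu}$.

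*Equation (2).* By (4), $\pi X_ah=(1-a\frac d{da})\pi X_a$. Hence $\pi X_a(h^2-h)=a^2\pi X_a''$. For $v\in M_\mu$ we have $\partial v=v$ and $\partial X_av=zX_av$. Using $p\,\partial=C+h^2-h$, we obtain

$$
\pi pX_av=z^{-1}Ckv,\qquad \pi X_apv=kCv+a^2k''v.
$$

By (4), the first expression minus the second equals $(ak''-2k')v$. This is (2).

*Equation (3).* Put $z^h=\sum_j\binom hja^j$. From $[h,x^j\partial]=(j-1)x^j\partial$ we get

$$
\partial\,z^{-h}=z^{-1}z^{-h}\partial,\qquad X_{-a}\,z^h=z\,z^hX_{-a/z}.
$$

Let $v\in M_\mu$. The first identity shows that $z^{-h}X_av$ is fixed by $\partial$, so it lies in $M_\mu[[a]]$. It therefore equals its projection $\pi X_av$. That is,

$$
X_av=z^hk(z)v.
$$

Replacing $a$ by $-a/z$ replaces $z$ by $1/z$. Thus $X_{-a/z}=z^{-h}k(1/z)$ on $M_\mu[[a]]$, and

$$
X_{-a}X_av=z\,z^hX_{-a/z}\,k(z)v=z\,k(1/z)k(z)v=F(z)v.
$$

The last identity in (4) now gives (3).

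By Lemma 2, the series $F(1+a)=\sum_m\frac{a^m}{m!}\omega_m|_{M_\mu}$ is a polynomial of degree less than $d(r)$. ∎

### Proof of Theorem B

Let $\mathcal K$ be the kernel of $\mathfrak g\otimes\mathfrak g\to\operatorname{End}M$. It is a submodule for the adjoint action of $\mathfrak g$, which we denote by a dot. Put

$$
\xi=x\otimes1,\qquad\eta=1\otimes x,\qquad u=\eta-\xi,\qquad R=\mathbb C[\xi,\eta].
$$

Proposition 3 says that $u^m(\partial\otimes\partial)\in\mathcal K$ for all $m\ge m_0$, where we may take $m_0\ge3$. We enlarge this family of relations in three steps.

**Step 1: polynomial coefficients.** The element $p$ acts on coefficients of $\partial\otimes\partial$ as $\xi^2\partial_\xi+\eta^2\partial_\eta-2\xi-2\eta$. Hence

$$
p\cdot\bigl(\eta^ju^m(\partial\otimes\partial)\bigr)=\bigl((j+2m-4)\eta^{j+1}u^m-(m-2)\eta^ju^{m+1}\bigr)(\partial\otimes\partial).
$$

Induction on $j$, for all $m\ge m_0$ at once, gives $Ru^{m_0}(\partial\otimes\partial)\subseteq\mathcal K$.

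**Step 2: arbitrary vector fields.** For $X\in\mathfrak g$ and $w\in\mathfrak g\otimes\mathfrak g$, put

$$
D_Xw=(x^2X)\cdot w-2(xX)\cdot(\eta w)+X\cdot(\eta^2w).
$$

Since $[x^2X,Z]-2[xX,xZ]+[X,x^2Z]=0$, the brackets in the second tensor factor cancel:

$$
D_X(Y\otimes Z)=[x^2X,Y]\otimes Z-2[xX,Y]\otimes xZ+[X,Y]\otimes x^2Z.
$$

The identity $[X,xY]-[xX,Y]=X(x)Y+Y(x)X$ then gives

$$
D_X(xY\otimes Z)-D_{xX}(Y\otimes Z)=u^2\bigl((X(x)Y+Y(x)X)\otimes Z\bigr). \tag{6}
$$

The right side is $R$-linear in $Y\otimes Z$.

Suppose that $Ru^m(\partial\otimes Z)\subseteq\mathcal K$. For $w$ in this space, $D_X(\xi w)-D_{xX}w$ lies in $\mathcal K$. So (6) gives

$$
Ru^{m+2}\bigl((X+X(x)\partial)\otimes Z\bigr)\subseteq\mathcal K.
$$

The map $X\mapsto X+X(x)\partial$ just doubles the coefficient of $\partial_1$, so it is bijective. Thus $Ru^{m+2}(\mathfrak g\otimes Z)\subseteq\mathcal K$.

The same argument applies with the two factors interchanged. Starting from Step 1 and using it once in each factor, we get $u^N(\mathfrak g\otimes\mathfrak g)\subseteq\mathcal K$ for $N=m_0+4$.

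**Step 3: the whole diagonal ideal.** The set

$$
I=\{G\in A\otimes A:\ G(\mathfrak g\otimes\mathfrak g)\subseteq\mathcal K\}
$$

is a $\mathfrak g$-stable ideal containing $u^N$. The powers of $J$ are also $\mathfrak g$-stable. For $G\in J^i$, $i<N$ and $f\in A$,

$$
(f\partial)\cdot(u^{N-i}G)=(N-i)u^{N-i-1}(1\otimes f-f\otimes1)G+u^{N-i}\bigl((f\partial)\cdot G\bigr).
$$

So $u^{N-i}J^i\subseteq I$ implies $u^{N-i-1}J^{i+1}\subseteq I$. By induction, $J^N\subseteq I$. ∎

## 4. Proof of Theorem A

Let $M$ be a nontrivial simple cuspidal module. Then $M=\mathfrak gM$, and its weights lie in one coset $\lambda+\Gamma$. Fix $N\ge2$ as in Theorem B, and put

$$
\mathfrak m=\{f\in A:f(0)=0\},\qquad L=\mathfrak m\mathfrak g,\qquad B=(\mathfrak m^N\mathfrak g)M.
$$

The ideal $\mathfrak m$ is generated by the $x_j$ and the $t_i-1$. The space $\mathfrak m^N\mathfrak g$ is an ideal of the Lie algebra $L$, so $M/B$ is an $L$-module.

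### Step 1: $M/B$ is finite-dimensional

Since $M=\mathfrak gM$, the space $M(\mu)$ is spanned by vectors $Xv$ with $X\in\mathfrak g(\gamma)$ and $v\in M(\mu-\gamma)$, where $\gamma\in\Gamma$. Expanding $\bigl((1-t_i^{\pm1})^NX\bigr)v\in B$ gives, for either sign,

$$
M(\mu)\subseteq B+\sum_{j=1}^NM(\mu\pm j\gamma_i).
$$

Choose a box $\Pi=\{\nu+\sum_ic_i\gamma_i:c_i=0,\dots,N-1\}$ in $\lambda+\Gamma$ that does not contain $0$. Induction on the lattice distance to $\Pi$ gives $M=B+\sum_{\mu\in\Pi}M(\mu)$.

For $\mu\in\Pi$, choose $j$ with $\mu_j\ne0$. Lemma 1 with $\rho(f)=f\partial_j$ gives $M(\mu)=\sum_\beta(\mathbf x^\beta\partial_j)M_\mu$. The terms with $|\beta|\ge N$ lie in $B$. Hence $\dim M/B<\infty$.

### Step 2: $M$ is a quotient of a simple $(A,\mathfrak g)$-module

Make $\mathfrak g\otimes M$ an $(A,\mathfrak g)$-module by letting $A$ act on the first factor. Let $\theta:\mathfrak g\otimes M\to M$ be the action map, which is a surjective $\mathfrak g$-homomorphism. Put

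$$
K=\{w:\theta(Aw)=0\},\qquad\widehat M=(\mathfrak g\otimes M)/K.
$$

The space $K$ is an $(A,\mathfrak g)$-submodule, since $f(Xw)=X(fw)-X(f)w$. So $\widehat M$ is a nonzero $(A,\mathfrak g)$-module. It is a generalized weight module with weights in $\lambda+\Gamma$. By construction, the induced map $\theta:\widehat M\to M$ kills no nonzero $A$-submodule.

By Theorem B, for each $v\in M$ the map $X\otimes Y\mapsto X\otimes Yv$ sends $J^N(\mathfrak g\otimes\mathfrak g)$ into $K$. For $f_1,\dots,f_N\in\mathfrak m$ we have

$$
\prod_i(1\otimes f_i-f_i\otimes1)\equiv1\otimes f_1\cdots f_N\pmod{\mathfrak m\otimes A}.
$$

Therefore $\mathfrak g\otimes B\subseteq K+\mathfrak m\mathfrak g\otimes M$. So the $L$-module $\widehat M/\mathfrak m\widehat M$ is a quotient of

$$
(\mathfrak g/\mathfrak m\mathfrak g)\otimes(M/B).
$$

Both factors are finite-dimensional and killed by $\mathfrak m^N\mathfrak g$. The same is then true of $\widehat M/\mathfrak m\widehat M$.

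Let $P\subseteq\widehat M$ be any $(A,\mathfrak g)$-submodule. Lemma 1 with $\rho(f)=f$, together with the invertibility of the $t_i$, gives $P=A\otimes P_\lambda$. Thus

$$
P/\mathfrak mP\cong P_\lambda\subseteq\widehat M_\lambda\cong\widehat M/\mathfrak m\widehat M .
$$

Choose $P\ne0$ with $\dim P_\lambda$ minimal. Then $P$ is a simple $(A,\mathfrak g)$-module. Also $\theta(P)\ne0$, so $\theta(P)=M$.

Let $V$ be a simple quotient of the nonzero $L$-module $P/\mathfrak mP$. It is finite-dimensional and killed by $\mathfrak m^N\mathfrak g$. We will show that $P\cong T(\lambda,V)$.

### Step 3: $V$ is a $\mathfrak{gl}_n$-module

Put

$$
s_i=t_i\sum_{j=0}^N\frac{(-\gamma_i\cdot\mathbf x)^j}{j!}-1 .
$$

Then $\partial_js_i\in\mathfrak m^N$ and $s_i\equiv t_i-1-\gamma_i\cdot\mathbf x\pmod{\mathfrak m^2}$. In particular, the $s_i$ and the $x_j$ form a basis of $\mathfrak m/\mathfrak m^2$. So $\bar L=L/\mathfrak m^N\mathfrak g$ has the basis

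$$
\mathbf s^\alpha\mathbf x^\beta\partial_j,\qquad1\le|\alpha|+|\beta|<N,
$$

and its brackets are computed as if the $s_i$ were constants.

Give this basis element the degree $2|\alpha|+|\beta|-1\ge0$. This grades $\bar L$. The degree-zero part is $\mathfrak{gl}_n$, with $E_{ij}=x_i\partial_j$. The positive part $\mathfrak n$ is a nilpotent ideal. Moreover $\mathfrak n=[\bar L,\mathfrak n]$, because

$$
\Bigl[\sum_ix_i\partial_i,\ \mathbf s^\alpha\mathbf x^\beta\partial_j\Bigr]=(|\beta|-1)\,\mathbf s^\alpha\mathbf x^\beta\partial_j,
$$

$$
[\mathbf s^\alpha\partial_i,\ x_i^2\partial_j]=2\,\mathbf s^\alpha x_i\partial_j\qquad(\alpha\ne0).
$$

By Lie's theorem, a solvable ideal acts by scalars on a finite-dimensional simple module. Hence $\mathfrak n=[\bar L,\mathfrak n]$ kills $V$. So $V$ is a simple $\mathfrak{gl}_n$-module, and

$$
f\partial_j\ \text{ acts on }V\text{ as }\ \sum_i(\partial_if)(0)\,E_{ij}\qquad(f\in\mathfrak m). \tag{7}
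$$

### Step 4: Taylor's formula identifies $P$

Let $\sigma:P\to V$ be the quotient map. For $\mathbf b\in\mathbb C^n$, the operator $\tau_{\mathbf b}=\exp(\sum_ib_i\partial_i)$ is defined on $P$, since the $\partial_i$ act locally finitely. Put

$$
\Phi(w)(\mathbf b)=\sigma(\tau_{\mathbf b}w).
$$

If $w\in P(\mu)$, then $\Phi(w)$ is $e^{\mu\cdot\mathbf b}$ times a $V$-valued polynomial in $\mathbf b$. Thus $\Phi$ maps $P$ to $T(\lambda,V)$, and it commutes with the $\partial_j$.

Write $f^{\mathbf b}(\mathbf x)=f(\mathbf x+\mathbf b)$. The Leibniz rule and Taylor's formula give

$$
\tau_{\mathbf b}(fw)=f^{\mathbf b}\,\tau_{\mathbf b}w,\qquad\tau_{\mathbf b}\bigl((f\partial_j)w\bigr)=(f^{\mathbf b}\partial_j)\,\tau_{\mathbf b}w .
$$

The first identity shows that $\Phi$ is $A$-linear. In the second, write $f^{\mathbf b}=f(\mathbf b)+(f^{\mathbf b}-f(\mathbf b))$ and apply (7) to the last term. This gives

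$$
\Phi\bigl((f\partial_j)w\bigr)=f\,\partial_j\Phi(w)+\sum_i(\partial_if)\,E_{ij}\Phi(w),
$$

which is the action (1). So $\Phi$ is a homomorphism of $(A,\mathfrak g)$-modules.

Since $\sigma(P_\lambda)=V$, we have $\Phi(P_\lambda)=e^{\lambda\cdot\mathbf x}\otimes V$. Hence $\Phi$ is surjective. It is injective because $P$ is simple. Therefore $\theta\circ\Phi^{-1}$ maps $T(\lambda,V)$ onto $M$. ∎

## Appendix: simplicity of tensor modules

The other result announced in [LZZ] (Theorem 2.8 there) is not needed above. For completeness we include a condensed form of their argument; compare also [LLZ].

Let $\mathcal D$ be the algebra of differential operators generated by $A$ and the $\partial_i$. Formula (1) defines a homomorphism $\phi:U(\mathfrak g)\to\mathcal D\otimes U(\mathfrak{gl}_n)$.

**Proposition 4.** *Let $Q$ be a simple $\mathcal D$-module. Let $V$ be a simple $\mathfrak{gl}_n$-module not isomorphic to any $\bigwedge^r\mathbb C^n$, $0\le r\le n$. Then $Q\otimes V$ is a simple $\mathfrak g$-module.*

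*Proof.* Put $I=\{q\in U(\mathfrak{gl}_n):\mathcal D\otimes q\subseteq\operatorname{im}\phi\}$. Multiplying on either side by $\phi(x_i\partial_j)=x_i\partial_j\otimes1+1\otimes E_{ij}$ shows that $I$ is a two-sided ideal. Expanding with (1) gives, for $f\in A$,

$$
\sum_{j=0}^2(-1)^j\binom2j\phi(x_i^j\partial_i)\,\phi(x_i^{2-j}f\partial_i)=2f\otimes(E_{ii}-E_{ii}^2).
$$

Since $\phi(\partial_j)=\partial_j\otimes1$, it follows that $E_{ii}-E_{ii}^2\in I$.

Suppose that $IV=0$. Then $V$ is a weight module with weights in $\{0,1\}^n$. It therefore has a highest weight vector, on which the lowering operators act nilpotently. The highest weight is dominant, so it is $(1,\dots,1,0,\dots,0)$. This makes $V$ an exterior power, contrary to the hypothesis.

Thus $IV\ne0$, and simplicity gives $Iv=V$ for every $v\ne0$. Take $w=\sum q_i\otimes v_i\in Q\otimes V$, with the $q_i$ linearly independent and $v_1\ne0$. Since $\mathcal D$ has countable dimension, $\operatorname{End}_{\mathcal D}Q=\mathbb C$. The Jacobson density theorem gives

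$$
U(\mathfrak g)w\supseteq(\mathcal D\otimes I)w\supseteq Q\otimes Iv_1=Q\otimes V.\qquad∎
$$
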